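\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the double jump]{A short proof of the double jump in the reverse Littlewood--Offord problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be a randomly signed sum of $n$ unit vectors in the plane, where $n$ is odd.
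Hollom, Portier and Souza discovered that the least possible probability of the event $\|\sigma\|\le r$ jumps twice at $r=1$.
They bounded it below by $\Omega_r(1/n)$ for $r>1$ and, by a separate argument, by $\frac14(0.525)^n$ for $r=1$.
We give short and self-contained proofs of both bounds, which come from looking at the signings in which neighbouring vectors have opposite signs.
At $r=1$ the proof gives $\Omega(2^{-n/2})$, which matches a construction of Sorkin up to a constant factor.
At $r=1+\delta$ it gives a constant that is polynomial in $\delta$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Given unit vectors $v_1,\dotsc,v_n\in\RR^2$, consider the sum
\[
 \sigma=\eps_1v_1+\dotsb+\eps_nv_n,
\]
where the $\eps_i$ are independent and uniform in $\{-1,1\}$.
The classical problem of Littlewood and Offord~\cite{LO} asks how likely $\sigma$ can be to fall in a disc of radius $1$.
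When Erd\H{o}s~\cite{Erdos} solved it in 1945, he also asked how unlikely this can be for the disc centred at the origin, and conjectured that $\PP(\norm{\sigma}\le1)=\Omega(1/n)$.
Here and below, $\norm{\cdot}$ is the Euclidean norm.

For even $n$ this probability may vanish (see~\cite{Beck,CC}), and Beck~\cite{Beck} showed that the conjecture becomes true at radius $\sqrt2$.
He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro~\cite{HJNS} found an elementary proof of this result, and suggested that radius $1$ should suffice for odd $n$.
In that case the probability is at least positive, by a theorem of Swanepoel~\cite{Swanepoel}.
Hollom, Portier and Souza~\cite{HPS} refuted the suggestion with an example of probability $O(n^{-3/2})$, but proved that every larger radius does suffice~\cite[Theorem~1.4]{HPS}.

\begin{theorem}[Hollom, Portier and Souza]
\label{thm:above}
Every $\delta>0$ admits a constant $c_\delta>0$ such that, for all odd $n$ and all unit vectors $v_1,\dotsc,v_n\in\RR^2$,
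\[
 \PP\bigl(\norm{\sigma}\le1+\delta\bigr)\ge\frac{c_\delta}{n}.
\]
\end{theorem}

At the critical radius they obtained an exponential bound~\cite[Theorem~1.6]{HPS}.

\begin{theorem}[Hollom, Portier and Souza]
\label{thm:critical}
For all odd $n$ and all unit vectors $v_1,\dotsc,v_n\in\RR^2$,
\[
 \PP\bigl(\norm{\sigma}\le1\bigr)\ge\tfrac14(0.525)^n.
\]
\end{theorem}

Sorkin then found vectors for which the last probability equals $2^{-(n-1)/2}$; see Hollom and Sorkin~\cite[Theorem~1.4]{HS}, whose Table~1 records these three results as the best known.

The purpose of this note is to give simpler proofs of Theorems~\ref{thm:above} and~\ref{thm:critical}.
We derive the first from two lemmas of one paragraph each.
We derive the second from a moment computation, which in fact gives both theorems at once in the following stronger form.

\begin{theorem}
\label{thm:sharp}
For all odd $n$, all unit vectors $v_1,\dotsc,v_n\in\RR^2$ and all $0<\delta\le1$,
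\[
 \PP\bigl(\norm{\sigma}\le1\bigr)\ge2^{-12}\cdot2^{-(n-1)/2}
 \qquad\text{and}\qquad
 \PP\bigl(\norm{\sigma}\le1+\delta\bigr)\ge2^{-42}\cdot\frac{\delta^2}{n}.
\]
\end{theorem}

Write $F_r(n)$ for the infimum of $\PP(\norm{\sigma}\le r)$ over all choices of $n$ unit vectors in the plane.
Together with the known constructions, Theorem~\ref{thm:sharp} determines the order of magnitude in all three phases of the double jump: for odd $n$,
\begin{equation}
\label{eq:jump}
 F_r(n)=\begin{cases}
 0&\text{if $r<1$},\\
 \Theta(2^{-n/2})&\text{if $r=1$},\\
 \Theta_r(1/n)&\text{if $r>1$}.
 \end{cases}
\end{equation}
In particular, $F_1(n)^{1/n}\to1/\sqrt2$ along the odd integers.
The existence and the value of this limit were left open in~\cite[Section~7]{HPS}.

The idea is to set one vector aside, pair each of the others with a neighbour, and give the two members of every pair opposite signs.
If the pairing has minimum total length, then the pairs cannot crowd around the unpaired vector, and this forces a constant proportion of these $2^{(n+1)/2}$ signings to land in the unit disc.
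One application of the Cauchy--Schwarz inequality turns them into $\Omega(\delta^22^n/n)$ signings that land within $\delta$ of the disc.

\subsection{Related work}

Pairing neighbouring vectors, and counting collisions between two independent sums, are ideas of He, Ju\v{s}kevi\v{c}ius, Narayanan and Spiro~\cite[Section~2]{HJNS}.
The proof of Theorem~\ref{thm:above} in~\cite{HPS} builds a partial pairing through three lemmas and a greedy iteration, and then quotes both \cite[Proposition~2.1]{HJNS} and Swanepoel's theorem.
In Section~\ref{sec:above} we keep its idea of fixing the signs of the few long pairs, but replace the iteration by a threshold and quote neither result.
Lemma~\ref{lem:transfer} is a more direct form of the collision argument of~\cite{HJNS}, and \eqref{eq:zonotope} is an observation of B\'ar\'any, Ginzburg and Grinberg~\cite{BGG}.

The proof of Theorem~\ref{thm:critical} in~\cite{HPS} perturbs the alternating sum of the vectors.
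It needs a case analysis on the position of that sum, an auxiliary norm and an estimate for an elliptic integral.
None of these appears in Section~\ref{sec:critical}, where the new ingredient is Lemma~\ref{lem:spread}.
The extremal choice behind it is in the spirit of the cycle lemma of Dvoretzky and Motzkin~\cite{DM}; in~\cite{HJNS,HPS} one takes the better of just two pairings.
We combine it with Szarek's inequality, applied to the shorter of two vectors $a\pm b$.
That device is also used by Zhao and Li~\cite{ZL} in their extension of Swanepoel's theorem to higher-dimensional Euclidean spaces.

The paper~\cite{HPS} also studies higher dimensions and the best constant in Beck's theorem.
We do not revisit those results.

\subsection{Structure}

Section~\ref{sec:prelim} fixes the notation.
Theorem~\ref{thm:above} is proved in Section~\ref{sec:above}, and Theorems~\ref{thm:sharp} and~\ref{thm:critical} in Section~\ref{sec:critical}.
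Section~\ref{sec:examples} verifies the upper bounds in~\eqref{eq:jump}, and Section~\ref{sec:discussion} raises two questions.

\section{Preliminaries}
\label{sec:prelim}

From now on $n=2m+1$, and the vectors and their signs are indexed by $0,\dotsc,2m$.
The law of $\norm{\sigma}$ is unaffected if we permute the vectors, negate some of them, or apply an orthogonal map to all of them.
By these operations we can reach a \emph{standard form}, meaning that
\[
 v_j=(\cos\theta_j,\sin\theta_j),\qquad 0=\theta_0\le\theta_1\le\dotsb\le\theta_{2m}\le\pi.
\]
The \emph{chords} of a standard form are the vectors $d_i=v_{2i}-v_{2i-1}$ for $1\le i\le m$.
We put
\[
 \ell_i=\norm{d_i},\qquad L=\sum_{i=1}^m\ell_i,\qquad S=\sum_{i=1}^m\ell_i^2.
\]
A chord is no longer than its arc, so $L\le\pi$.
For $\xi$ uniform in $\{-1,1\}^m$, define
\[
 R=R(\xi)=\sum_{i=1}^m\xi_id_i
 \qquad\text{and}\qquad
 p(r)=\PP\bigl(\norm{v_0+R}\le r\bigr).
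\]
We use freely that $\EE\norm{\sum_i\xi_iw_i}^2=\sum_i\norm{w_i}^2$ for any vectors $w_i$, and that, by symmetry, conditioning on $\eps_0=1$ does not change the law of $\norm{\sigma}$.

In Section~\ref{sec:critical} we also need an inequality of Szarek~\cite{Szarek}.
For completeness we include the proof of Lata{\l}a and Oleszkiewicz~\cite{LaOl}, in Fourier language as in~\cite{Filmus}.

\begin{proposition}[Szarek]
\label{prop:szarek}
For real $a_1,\dotsc,a_m$, we have $\bigl(\EE\abs{\sum_i\xi_ia_i}\bigr)^2\ge\frac12\sum_ia_i^2$.
\end{proposition}

\begin{proof}
The function $f(\xi)=\abs{\sum_i\xi_ia_i}$ is even, so its Fourier--Walsh coefficients $\hat f(J)$ vanish when $\abs{J}=1$.
Let $D_if$ be half the change in $f$ when $\xi_i$ is flipped, so that $\abs{D_if}\le\abs{a_i}$.
By Parseval's identity,
\[
 2\bigl(\EE f^2-(\EE f)^2\bigr)\le\sum_J\abs{J}\hat f(J)^2=\sum_i\EE(D_if)^2\le\sum_ia_i^2=\EE f^2.\qedhere
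\]
\end{proof}

\section{Erd\H{o}s' conjecture in a slightly larger disc}
\label{sec:above}

In this section we prove Theorem~\ref{thm:above}, working with an arbitrary standard form.
The first lemma reduces the problem to bounding $p(r)$ below by a constant.

\begin{lemma}
\label{lem:transfer}
For $r>0$ and $0<\delta\le1$, we have $\PP(\norm{\sigma}\le r+\delta)\ge p(r)^3\delta^2/(64n)$.
\end{lemma}

\begin{proof}
We may assume that $p=p(r)$ is positive.
Let $Y(\xi)=\sum_i\xi_iv_{2i-1}$ and $\rho=\sqrt{n/p}$.
As $\EE\norm{Y}^2=m\le n/2$, Markov's inequality shows that the set
\[
 G=\bigl\{\xi:\norm{v_0+R(\xi)}\le r\text{ and }\norm{Y(\xi)}\le\rho\bigr\}
\]
has probability at least $p/2$.
Partition $[-\rho,\rho]^2$ into $N=\lceil3\rho/\delta\rceil^2\le16n/(p\delta^2)$ squares of diameter at most $\delta$, and let $\xi'$ be an independent copy of $\xi$.
By the Cauchy--Schwarz inequality, with probability at least $(p/2)^2/N\ge p^3\delta^2/(64n)$ both $\xi$ and $\xi'$ lie in $G$ and the points $Y(\xi)$ and $Y(\xi')$ lie in the same square.
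In that event,
\begin{equation}
\label{eq:collision}
 v_0+\sum_{i=1}^m\xi_iv_{2i}-\sum_{i=1}^m\xi_i'v_{2i-1}=\bigl(v_0+R(\xi)\bigr)+\bigl(Y(\xi)-Y(\xi')\bigr)
\end{equation}
has norm at most $r+\delta$.
The left-hand side has the law of $\sigma$ given $\eps_0=1$.
\end{proof}

The second lemma supplies such a constant for every radius above $1$.

\begin{lemma}
\label{lem:easy}
For $\delta>0$, we have $p(1+\delta)\ge2^{-1-20/\delta^2}$.
\end{lemma}

\begin{proof}
Let $I=\{i:\ell_i>\delta^2/(2\pi)\}$, so that $\abs{I}\le2\pi L/\delta^2\le20/\delta^2$.
Write $\gamma(t)=(\cos t,\sin t)$, and let $h$ be $1$ on the intervals $[\theta_{2i-1},\theta_{2i}]$ with $i\in I$ and $-1$ elsewhere.
As $v_0=-\frac12\int_0^\pi\gamma'(t)\,dt$,
\begin{equation}
\label{eq:zonotope}
 \norm[\Big]{v_0+\sum_{i\in I}d_i}
 =\frac12\norm[\Big]{\int_0^\pi h(t)\gamma'(t)\,dt}
 \le\max_{\norm{z}=1}\frac12\int_0^\pi\abs{\inner{\gamma'(t)}{z}}\,dt=1.
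\end{equation}
The other chords satisfy $\sum_{i\notin I}\ell_i^2\le L\delta^2/(2\pi)\le\delta^2/2$, so by Markov's inequality $\norm{\sum_{i\notin I}\xi_id_i}\le\delta$ with probability at least $1/2$.
Independently, with probability $2^{-\abs{I}}$ we have $\xi_i=1$ for all $i\in I$.
When both events occur, $\norm{v_0+R}\le1+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
We may assume that $\delta\le1$.
Apply Lemmas~\ref{lem:transfer} and~\ref{lem:easy} with $\delta/2$ in place of $\delta$, taking $r=1+\delta/2$.
\end{proof}

\section{Counting signed sums in the unit disc}
\label{sec:critical}

We now show that $p(1)$ is itself bounded below by a constant, provided that the unpaired vector is chosen well.
The total length $L$ depends only on how the given vectors are signed and ordered, so it takes finitely many values over their standard forms.
Call a standard form \emph{minimal} if it attains the least of these.

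\begin{proposition}
\label{prop:key}
In a minimal standard form, $p(1)\ge2^{-12}$.
\end{proposition}

One of $v_0\pm R$ lies in the unit disc exactly when $2\abs{\inner{R}{v_0}}\ge\norm{R}^2$.
We therefore need the chords to have large components along $v_0$, and this is what minimality provides.
What matters about the constant in the next lemma is that it exceeds $1/2$.

\begin{lemma}
\label{lem:spread}
In a minimal standard form, $\sum_i\inner{d_i}{v_0}^2\ge\frac{8}{15}S^2$.
\end{lemma}

\begin{proof}
We may assume that $S>0$.
Let $\varphi_i=(\theta_{2i-1}+\theta_{2i})/2$, so that
\[
 \abs{\inner{d_i}{v_0}}=\cos\theta_{2i-1}-\cos\theta_{2i}=\ell_i\sin\varphi_i.
\]
Up to a rotation, the list $v_{2i},\dotsc,v_{2m},-v_0,\dotsc,-v_{2i-1}$ is another standard form.
It retains the chords $d_j$ with $j>i$, and its other chords are $v_{2j-2}-v_{2j-1}$ for $j\le i$.
Minimality therefore gives $\sum_{j\le i}\norm{v_{2j-1}-v_{2j-2}}\ge\sum_{j\le i}\ell_j$.
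Bounding each arc below by its chord, we obtain the first of the inequalities
\begin{equation}
\label{eq:angles}
 \varphi_i\ge2\sum_{j<i}\ell_j+\frac32\ell_i,
 \qquad
 \pi-\varphi_i\ge2\sum_{j>i}\ell_j+\frac32\ell_i.
\end{equation}
The second is the first applied to $-v_0,v_{2m},\dotsc,v_1$, which up to a reflection is also a minimal standard form.

Adding the two inequalities gives $\pi\ge2L+\ell_i\ge\sqrt{8L\ell_i}$, and so $S\le L\max_i\ell_i\le\pi^2/8\le5/4$.
Squaring them gives
\[
 \varphi_i^2\ge4t_i\quad\text{and}\quad(\pi-\varphi_i)^2\ge4(S-t_i),
 \qquad\text{where }t_i=\sum_{j<i}\ell_j^2+\frac12\ell_i^2.
\]
We claim that, as a consequence,
\begin{equation}
\label{eq:parabola}
 \sin^2\varphi_i\ge\frac{16}{5}\,t_i\Bigl(1-\frac{t_i}{S}\Bigr).
\end{equation}
By the symmetry $(\varphi_i,t_i)\mapsto(\pi-\varphi_i,S-t_i)$, we may assume that $\varphi_i\le\pi/2$.
Then $y=\sin^2(\varphi_i/2)$ is at most $1/2$, and the concavity of the sine on $[0,\pi/4]$ gives $y\ge2\varphi_i^2/\pi^2\ge\frac45t_i$.
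Hence $\sin^2\varphi_i=4y(1-y)\ge\frac{16}{5}t_i(1-\frac45t_i)$, and \eqref{eq:parabola} follows from $S\le5/4$.

Finally, the $t_i$ are the midpoints of consecutive intervals of lengths $\ell_i^2$ which make up $[0,S]$.
The value of a concave function at the midpoint of an interval is at least its mean there, so
\[
 \sum_{i=1}^m\ell_i^2\sin^2\varphi_i\ge\frac{16}{5}\int_0^St\Bigl(1-\frac tS\Bigr)\,dt=\frac{8}{15}S^2.\qedhere
\]
\end{proof}

The proposition now follows by the usual second moment argument.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $S=0$, then $R=0$ and $p(1)=1$, so suppose that $S>0$.
Let $X=\inner{R}{v_0}$ and $A=\EE X^2=\sum_i\inner{d_i}{v_0}^2$, and consider
\[
 Z=1-\min_{\pm}\norm{v_0\pm R}^2=2\abs{X}-\norm{R}^2.
\]
By Proposition~\ref{prop:szarek} and Lemma~\ref{lem:spread},
\[
 \EE Z\ge\sqrt{2A}-S\ge\Bigl(1-\sqrt{15/16}\Bigr)\sqrt{2A}\ge\frac{\sqrt{2A}}{32}>0.
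\]
On the other hand, $Z\le2\abs{X}\mathbf{1}_{\{Z\ge0\}}$, so $\EE Z\le2\sqrt{A\,\PP(Z\ge0)}$ by the Cauchy--Schwarz inequality.
Thus $\PP(Z\ge0)\ge2^{-11}$.
Since $R$ and $-R$ have the same law, $\PP(Z\ge0)\le2p(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take a minimal standard form and condition on $\eps_0=1$.
With probability $2^{-m}$ we have $\eps_{2i-1}=-\eps_{2i}$ for every $i$, and given this, $\sigma$ has the law of $v_0+R$.
Hence $\PP(\norm{\sigma}\le1)\ge2^{-m}p(1)\ge2^{-m-12}$.
The second bound follows from Lemma~\ref{lem:transfer} with $r=1$.
\end{proof}

It remains to check that the explicit constant of~\cite{HPS} is recovered for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
As $0.525<2^{-13/14}$, a lower bound of $2^{-2-13n/14}$ is enough.
For $n\ge23$ this is implied by Theorem~\ref{thm:sharp}.
For smaller $n$, that theorem shows that some signed sum lies in the unit disc.
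So does its negative, and the probability is at least $2^{1-n}\ge2^{-2-13n/14}$.
\end{proof}

\section{Odd configurations with few short sums}
\label{sec:examples}

We complete the proof of~\eqref{eq:jump} by checking the upper bounds, none of which is new.
For $r<1$, take all the vectors equal, so that $\norm{\sigma}$ is an odd integer.
For $r>1$, take $m$ copies of $(1,0)$ and $m+1$ copies of $(0,1)$.
The two coordinates of $\sigma$ are then independent, and each lies in $[-r,r]$ with probability $O_r(n^{-1/2})$.

For $r=1$ we use Sorkin's construction, following~\cite[Section~2]{HS} with a different ratio.
It implies in particular the bound $O(n^{-3/2})$ of~\cite[Theorem~1.7]{HPS}.

\begin{proposition}[Hollom and Sorkin]
Let $v_0=(1,0)$ and $v_{2i-1}=v_{2i}=\bigl(\sqrt{1-s_i^2},s_i\bigr)$ for $1\le i\le m$, where $s_i=10^{-i}$.
Then $\PP(\norm{\sigma}\le1)=2^{-m}$.
\end{proposition}

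\begin{proof}
With probability $2^{-m}$ every pair cancels, and then $\norm{\sigma}=1$.
Otherwise, let $j$ be the least index with $\eps_{2j-1}=\eps_{2j}$, and write $\sigma=(x,y)$.
Then $\abs{y}\ge2s_j-2\sum_{i>j}s_i\ge\frac{16}{9}s_j$, so $y^2>3s_j^2$.
Since $1-\sqrt{1-s_i^2}\le\frac23s_i^2$, the number $x$ is within $\frac43\sum_{i\ge j}s_i^2\le\frac32s_j^2$ of an odd integer, so $x^2\ge1-3s_j^2$.
Therefore $\norm{\sigma}>1$.
\end{proof}

\section{Discussion and further questions}
\label{sec:discussion}

We have shown that $2^{-12}\le2^{(n-1)/2}F_1(n)\le1$ for odd $n$, with no attempt to optimise the lower bound.
The upper bound is not always attained: the vertices of an equilateral triangle give $F_1(3)\le1/4$.

\begin{question}
What is the infimum of $2^{(n-1)/2}F_1(n)$ over odd $n$?
\end{question}

Hollom, Portier and Souza also asked how the constant in Theorem~\ref{thm:above} behaves as $\delta\to0$.
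Their bound, like the one in Section~\ref{sec:above}, is exponentially small in $1/\delta^2$, whereas Theorem~\ref{thm:sharp} gives $\Omega(\delta^2)$.
A small change improves this to $\Omega(\delta)$.
In the proof of Lemma~\ref{lem:transfer}, take instead $Y(\xi)=\frac12\sum_i\xi_i(v_{2i-1}+v_{2i})$, which still satisfies $\EE\norm{Y}^2\le n/2$.
The left-hand side of~\eqref{eq:collision} then equals $a+b$, where
\[
 a=v_0+\tfrac12\bigl(R(\xi)+R(\xi')\bigr)
 \qquad\text{and}\qquad
 b=Y(\xi)-Y(\xi').
\]
On the event considered there, $\norm{a}\le r$ by convexity and $\norm{b}\le\delta$.
Exchanging $\xi$ and $\xi'$ preserves the event, fixes $a$ and negates $b$, so $\norm{a+b}^2\le r^2+\delta^2$ on at least half of the event.
Taking a minimal standard form, $r=1$ and $\sqrt\delta$ in place of $\delta$, we obtain $F_{1+\delta}(n)\ge2^{-43}\delta/n$ for odd $n$ and $0<\delta\le1$.

\begin{question}
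Is $\liminf_{n\to\infty,\ n\text{ odd}}\,nF_{1+\delta}(n)$ equal to $\delta^{\alpha+o(1)}$ as $\delta\to0$, and if so, for which $\alpha\in[0,1]$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BGG}
I. B\'ar\'any, B. D. Ginzburg and V. S. Grinberg,
\emph{2013 unit vectors in the plane},
Discrete Math. 313 (2013), 1600--1601.

\bibitem{Beck}
J. Beck,
\emph{On a geometric problem of Erd\H{o}s, S\'ark\"ozy, and Szemer\'edi concerning vector sums},
European J. Combin. 4 (1983), 1--10.

\bibitem{CC}
W. Carnielli and P. K. Carolino,
\emph{Adjusting a conjecture of Erd\H{o}s},
Contrib. Discrete Math. 6 (2011), 154--159.

\bibitem{DM}
A. Dvoretzky and Th. Motzkin,
\emph{A problem of arrangements},
Duke Math. J. 14 (1947), 305--313.

\bibitem{Erdos}
P. Erd\H{o}s,
\emph{On a lemma of Littlewood and Offord},
Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{Filmus}
Y. Filmus,
\emph{Khintchine--Kahane using Fourier analysis},
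manuscript.

\bibitem{HJNS}
X. He, T. Ju\v{s}kevi\v{c}ius, B. Narayanan and S. Spiro,
\emph{On the reverse Littlewood--Offord problem of Erd\H{o}s},
arXiv:2408.11034.

\bibitem{HPS}
L. Hollom, J. Portier and V. Souza,
\emph{Double-jump phase transition for the reverse Littlewood--Offord problem},
arXiv:2503.24202. Numbering refers to the version of March 2025.

\bibitem{HS}
L. Hollom and G. B. Sorkin,
\emph{Parity in vector balancing and reverse Littlewood--Offord problems},
arXiv:2510.05044.

\bibitem{LaOl}
R. Lata{\l}a and K. Oleszkiewicz,
\emph{On the best constant in the Khinchin--Kahane inequality},
Studia Math. 109 (1994), 101--104.

\bibitem{LO}
J. E. Littlewood and A. C. Offord,
\emph{On the number of real roots of a random algebraic equation. III},
Mat. Sbornik N.S. 12 (1943), 277--286.

\bibitem{Swanepoel}
K. J. Swanepoel,
\emph{Balancing unit vectors},
J. Combin. Theory Ser. A 89 (2000), 105--112.

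\bibitem{Szarek}
S. J. Szarek,
\emph{On the best constants in the Khinchin inequality},
Studia Math. 58 (1976), 197--208.

\bibitem{ZL}
C. Zhao and M. Li,
\emph{A sharp parity bound for signed sums of Euclidean unit vectors},
arXiv:2611.40315.

\end{thebibliography}

\end{document}
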